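\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RTILE}{\textsc{RTile}\xspace}
\newcommand{\DRTILE}{\textsc{DRTile}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Rectangle Tiling Has Approximation Threshold 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the rectangle tiling problem \RTILE, an $n\times n$ array of non-negative integers is to be cut into at most $p$ rectangles so that the heaviest one is as light as possible. The best known approximation ratio is $\frac{17}{8}$ and the best known hardness factor is $\frac43$. We show that the right constant is $2$. We give a $2$-approximation algorithm with the almost polynomial running time $n^{(\log\log n)^{O(1)}}$.

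The ratio is optimal: for every $\eps>0$, a $(2-\eps)$-approximation is NP-hard, even for arrays with only three distinct entries. In turn, the hardness factor cannot be raised unless all of NP can be solved in almost polynomial time. We also obtain a $(1+\eps)$-approximation in almost polynomial time for the dual problem, which asks for the fewest rectangles of bounded weight. The best ratio known for it was $2$.
\end{abstract}

\section{Introduction}

We study the approximability of two tiling problems. The input to both is an $n\times n$ array $A$ of non-negative integers. A \emph{tile} is a rectangular subarray, its \emph{weight} is the sum of its entries, and a \emph{tiling} is a partition into tiles.

\textbf{\RTILE:} Given $A$ and a number $p$, find a tiling with at most $p$ tiles that minimizes the largest weight of a tile. We write $\OPT$ for this minimum.

\textbf{\DRTILE:} Given $A$ and a bound $W$, find a tiling with as few tiles as possible in which every tile weighs at most $W$.

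\textbf{Motivation:} These problems model the distribution of a spatial workload among processors and the construction of histograms on two attributes; see \cite{KMP,BDMR}. The approximability of \RTILE has been open since Khanna, Muthukrishnan and Paterson \cite{KMP} studied it in 1998.

\textbf{Related Work:} Ghosal, Meesum and Paluch \cite{GMP} gave a $(\frac32+\frac{p^2}{w(A)})$-approximation for binary arrays of total weight $w(A)$. For $d$-dimensional arrays, Paluch \cite{P06} gave a ratio of $\frac{d+2}{2}$. Hardness within a factor of $2$ is known for a different problem, in which all cuts must run through the whole array and form a grid (see the account in \cite{GMP}).

Our algorithm draws on work on the maximum independent set of rectangles. Adamaszek and Wiese \cite{AW} obtained a quasi-polynomial time approximation scheme for it by means of cheap balanced cuts, and Har-Peled \cite{HP} derived such cuts from cuttings and planar separators. Chuzhoy and Ene \cite{CE} reduced the exponent of the running time to a power of $\log\log n$. In polynomial time, the best known ratio for that problem is $2+\eps$ (see \cite{GRR}).

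\textbf{Previous Work:} The ratio for \RTILE was lowered from $\frac52$ \cite{KMP} to $\frac73$ \cite{S,LP}, then to $\frac{11}{5}$ \cite{BDMR}, and in 2004 to $\frac{17}{8}$ \cite{P04}. These algorithms compare their output with the larger of $w(A)/p$ and the largest entry of $A$. Paluch \cite{P04} proved that no ratio below $\frac{17}{8}$ can be certified in this way, and Ghosal et al.\ \cite{GMP} met the same obstacle for binary arrays. On the negative side, Khanna et al.\ \cite{KMP} proved NP-hardness for ratios below $\frac54$, and G{\l}uch and Lory\'s \cite{GL} for ratios below $\frac43$. The best ratio known for \DRTILE is $2$ \cite{KMP,BDM}.

\textbf{Our Results:} We give a deterministic $2$-approximation algorithm for \RTILE that runs in time $n^{(\log\log n)^{O(1)}}$ (Theorem~\ref{thm:rtile}). We also prove that every constant ratio below $2$ is NP-hard, and that so is the ratio $2-n^{\delta-1}$ for every fixed $\delta>0$ (Theorem~\ref{thm:hard}). This determines the NP-hardness threshold of \RTILE, assuming that NP has no algorithms with this almost polynomial running time.

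The algorithm passes the $\frac{17}{8}$ barrier because it is compared with an optimal tiling and not with the total weight. We show that doubling the permitted weight always saves about one eighth of the tiles. Hence a $\frac87$-approximation for \DRTILE yields a $2$-approximation for \RTILE. We then approximate \DRTILE within $1+\eps$ in time $n^{(\eps^{-1}\log\log n)^{O(1)}}$ (Theorem~\ref{thm:drtile}).

The recursive cuts in this scheme follow \cite{AW,HP}, and the nested phases and grids are due to Chuzhoy and Ene \cite{CE}. A tiling differs from an independent set in that a rectangle hit by a cut cannot be discarded. We bound the cost of repairing the tiling, and show that suitable grids can be read off the weights. Like the reductions in \cite{KMP,GL}, ours starts from planar satisfiability and uses a background of heavy cells. The larger gap comes from forcing every tile to contain exactly one heavy cell, and letting the formula decide whether a very light remaining load can be spread out.

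Our algorithm is not polynomial. In strictly polynomial time the best possible ratio is now known to lie between $2$ and $\frac{17}{8}$, unless $\mathrm{P}=\mathrm{NP}$. A polynomial $\frac87$-approximation for \DRTILE would close this gap.

\textbf{Organization:} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:seams} shows how to trade weight for tiles. Section~\ref{sec:split} proves the splitting lemma on which the scheme for \DRTILE in Section~\ref{sec:drtile} rests. Section~\ref{sec:rtile} derives the $2$-approximation. Section~\ref{sec:hard} contains the hardness proof and can be read on its own. Section~\ref{sec:multi} carries the hardness over to higher dimensions.

\section{Preliminaries}\label{sec:prelim}

We identify the cells of $A$ with the unit squares of $[0,n]^2$. A \emph{region} is a set of cells, and $w(P)$ is the weight of the region $P$. Rectangles have integer corners unless we say otherwise. Logarithms are binary. In running times we omit a factor polynomial in the bit length of the entries.

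Fix a bound $W>0$ that is at least as large as every entry. A tile is \emph{light} if it weighs at most $W$. Let $\tau(P)$ be the least number of light tiles that partition $P$, and let $m(P)=w(P)/W$. Then $m(P)\le\tau(P)$ and $m(P)\le n^2$.

A set of cells around a lattice point $z$ is \emph{flat} if it is empty, or consists of all four cells, or of two cells that share a side. The point $z$ is a \emph{corner} of $P$ if the cells of $P$ around $z$ do not form a flat set. We write $c(P)$ for the number of corners of $P$.

\begin{fact}\label{f:corners}
Let $P$ and $Q$ be regions.
\begin{enumerate}
\item[(i)] Every corner of $P\cup Q$, if $P\cap Q=\emptyset$, and of $P\setminus Q$, if $Q\subseteq P$, is a corner of $P$ or of $Q$.
\item[(ii)] $P$ is determined by those of its corners that touch an odd number of its cells.
\item[(iii)] $P$ can be partitioned in polynomial time into at most $c(P)$ rectangles.
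\end{enumerate}
\end{fact}

\begin{proof}
Disjoint unions and nested differences of flat sets are flat, which gives (i). For (ii), a cell belongs to $P$ exactly when an odd number of such corners lie weakly below and to the left of its lower left vertex. For (iii), take the maximal runs of cells of $P$ in each row and merge identical runs in consecutive rows. If the bottom side of a run contains no corner of $P$, then the row below contains the same run. So every resulting rectangle has a corner of $P$ on its bottom side, and these bottom sides are pairwise disjoint.
\end{proof}

The next lemma is the usual greedy slicing (compare \cite{KMP,LP}).

\begin{lemma}\label{l:greedy}
In polynomial time, a rectangle $R$ can be partitioned into at most $4m(R)+1$ light tiles, and a region $P$ into at most $g(P):=4m(P)+c(P)$ light tiles.
\end{lemma}

\begin{proof}
Cut $R$ from left to right into maximal slabs in which every row is light. Two consecutive slabs together weigh more than $W$, so there are at most $2m(R)+1$ slabs. Cut each slab $S$ from bottom to top into maximal light tiles. For the same reason there are at most $2m(S)+1$ of them. Summing gives the first claim, and Fact~\ref{f:corners}(iii) gives the second.
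\end{proof}

Besides the four colour theorem \cite{RSST}, the algorithm uses two known results. The first is a form of the cuttings of de Berg and Schwarzkopf \cite{dBS}. Its rectangles may have real coordinates.

\begin{fact}[{\cite[Lemma 4]{GRR}}]\label{f:cutting}
There is an integer constant $C_0$ with the following property. Given $N$ rectangles with disjoint interiors in a box and an integer $1\le D\le N$, the box can be partitioned into at most $C_0N/D$ rectangles, the interior of each of which meets the interiors of at most $C_0D$ of the given ones.
\end{fact}

\begin{fact}[Lipton and Tarjan \cite{LT}]\label{f:lt}
Every planar graph with $k$ vertices and non-negative vertex weights has a set of $O(\sqrt k)$ vertices whose removal leaves components of at most $\frac23$ of the total weight each.
\end{fact}

\section{The Seams and Their Removal}\label{sec:seams}

In some tilings no two tiles form a rectangle, so one cannot save tiles simply by merging them. Instead we remove a whole segment of the tiling and slice the tiles along it in the other direction.

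\begin{definition}
Take the union of the vertical sides of tiles that do not lie on the border of $A$. Divide it into maximal segments, and cut these at every point where four tiles meet. The resulting segments are the \emph{vertical seams}. \emph{Horizontal seams} are defined in the same way.
\end{definition}

Every side of a tile that is not on the border lies in exactly one seam. Suppose a vertical seam has $a$ tiles on its left and $b$ on its right. The sides of either group partition the seam. Cut the union of these $a+b$ tiles horizontally at the endpoints of those sides. This gives at most $a+b-1$ rectangles, each contained in the union of one left and one right tile. We call this operation the \emph{removal} of the seam.

\begin{example}
In the tiling on the left no two tiles form a rectangle. Removing the seam on the left side of $b$ replaces $a,b,e$ by two tiles $x,y$.
\[
\begin{matrix} a&a&b\\ d&e&b\\ d&c&c\end{matrix}
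\qquad\longrightarrow\qquad
\begin{matrix} x&x&x\\ d&y&y\\ d&c&c\end{matrix}
\]
\end{example}

\begin{lemma}\label{l:seams}
If $A$ has a tiling with $q$ tiles of weight at most $V$, then it has a tiling with at most $(7q+1)/8$ tiles of weight at most $2V$.
\end{lemma}

\begin{proof}
The tiles have $4q-4$ corners other than the corners of $A$. At every point where such corners occur, there are either two of them and one seam ends, or four of them and four seams end. So the seams have at least $2q-2$ ends, and there are at least $q-1$ seams. By symmetry, assume that at least $(q-1)/2$ are vertical.

Form a graph on the vertical seams by joining two of them if they contain the left and the right side of one tile. It has no loops. It is planar: draw each edge horizontally through the middle of its tile, and contract the interior of each seam to a point. By the four colour theorem it has an independent set of at least $(q-1)/8$ seams. No tile has a side on two of these, so we can remove them all simultaneously. Each removal saves at least one tile, and each new tile lies in the union of two old ones.
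\end{proof}

\section{Splitting a Region}\label{sec:split}

We now show that a region can be split into lighter and simpler regions at a small cost in tiles, using only the lines of a prescribed grid.

A \emph{grid} $G$ is a set of vertical and horizontal lattice lines that includes the four borders of $A$. The space between two consecutive parallel lines is a \emph{strip}. A strip is \emph{wide} if its width is at least $2$. A region is \emph{$G$-aligned} if it is a union of faces of $G$, which is the case exactly when all its corners are vertices of $G$. We call $G$ \emph{$\theta$-fine} for $P$ if $m(P\cap\Sigma)\le\theta$ for every wide strip $\Sigma$.

The first lemma says that an optimal tiling cannot be complicated inside a strip of small weight.

\begin{lemma}\label{l:strip}
Let $P$ be $G$-aligned, and let $\Sigma$ be a vertical strip with $m(P\cap\Sigma)\le\theta$. In a partition of $P$ into $\tau(P)$ light tiles, each row meets at most $4\theta+1$ tiles that are contained in $\Sigma$. The same holds with rows and columns exchanged.
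\end{lemma}

\begin{proof}
Each row of $\Sigma$ lies entirely inside or entirely outside $P$. Call it \emph{blocked} if it lies outside $P$, or in a tile that extends beyond $\Sigma$ on both sides. A blocked row meets no tile contained in $\Sigma$.

Let $U\subseteq\Sigma$ be a rectangle formed by a maximal run of unblocked rows. A tile $t$ that meets $U$ contains no cell of a blocked row of $\Sigma$, and it extends beyond $\Sigma$ on at most one side. Hence $t\setminus U$ is a rectangle or is empty. Replace each such $t$ by $t\setminus U$, and cover $U$ with at most $4\theta+1$ light tiles by Lemma~\ref{l:greedy}. The tiles contained in $U$ have disappeared, so by optimality there were at most $4\theta+1$ of them.
\end{proof}

\begin{lemma}\label{l:pieces}
Suppose that $P$ is partitioned into $N\ge1$ tiles and that $c(P)\le L^2$. Then $P$ can be partitioned into $O(L^2)$ rectangles, each of which shares cells with $O(N/L^2+1)$ of the tiles.
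\end{lemma}

\begin{proof}
Let $D=\lceil N/L^2\rceil$. Shrink every tile by $\frac14$ on each side. The corners of $P$ divide its boundary into at most $2c(P)$ straight edges. Along each edge place $C_0D+1$ disjoint thin parallel rectangles, at distance less than $\frac14$ from it, which stop $\frac14$ short of each of its ends. The shrunk tiles and the thin rectangles have disjoint interiors. By Fact~\ref{f:cutting}, the box $[-1,n+1]^2$ has a partition into $O(N/D+c(P))=O(L^2)$ real rectangles, each meeting at most $C_0D$ of these objects.

Make the real rectangles half-open, and assign each cell to the one containing its centre. The cells assigned to one real rectangle form an integer rectangle $B$. If $B$ shares a cell with a tile, then the real rectangle contains an interior point of the shrunk tile. So $B$ shares cells with at most $C_0D$ tiles.

Suppose $B$ had cells both inside and outside $P$. Then it would have two such cells with a common side, and the segment between their centres would cross all $C_0D+1$ thin rectangles of an edge. This is impossible. Hence the rectangles $B$ that meet $P$ partition it.
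\end{proof}

\begin{lemma}[Splitting]\label{l:split}
Let $K=64$. There is an integer constant $C\ge 2$ with the following property. Let $P$ be a non-empty $G$-aligned region, let $G$ be $\theta$-fine for $P$, and let $c(P)\le L^2$. Then $P$ can be partitioned into a \emph{remainder} $R$ and at most $K$ non-empty $G$-aligned \emph{parts} $P_i\ne P$ such that
\[
m(P_i)\le \frac{m(P)}2,\qquad c(P_i)\le \frac{c(P)}4+CL,
\]
\[
\sum_i\tau(P_i)+g(R)\le\Bigl(1+\frac CL\Bigr)\tau(P)+CL(\theta+1).
\]
\end{lemma}

\begin{proof}
Fix a partition of $P$ into $N=\tau(P)$ light tiles. Lemma~\ref{l:pieces} gives a partition of $P$ into $O(L^2)$ rectangles, each sharing cells with at most $\Delta=O(N/L^2+1)$ tiles.

\emph{Rounding.} On either axis, let $\varphi(x)$ be the largest coordinate of $G$ that is at most $x$. Replace each rectangle $B^\circ=[a,b]\times[a',b']$ by
\[
B=[\varphi(a),\varphi(b)]\times[\varphi(a'),\varphi(b')],
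\]
and call the non-empty results \emph{pieces}. A face of $G$ lies in $B$ exactly when its top right cell lies in $B^\circ$. So the pieces partition $P$. The set $B\setminus B^\circ$ lies in at most two wide strips, and therefore
\begin{equation}\label{e:pieceweight}
m(B)\le\Delta+2\theta .
\end{equation}

Say that a piece $B$ \emph{harms} a tile $t$ if $t\setminus B$ is neither empty nor a rectangle. We claim that
\begin{equation}\label{e:harm}
\text{each piece harms at most } 4+2(\Delta+4\theta+1)\text{ tiles.}
\end{equation}
At most four tiles have a corner of $B$ in their interior. Any other harmed tile $t$ is cut by two parallel sides of $B$ and by no other side. Consider the case of the two horizontal sides. Then the $x$-range of $t$ lies within that of $B$, and $t$ meets every row of $B$.

Since $B$ is non-empty, $\varphi(b')>a'$. So the row $[a',a'+1]$ is a row of both $B$ and $B^\circ$, and $t$ meets it. Either $t$ shares a cell with $B^\circ$, or its $x$-range lies in $[\varphi(a),a]$ and thus in one fixed wide strip. There are at most $\Delta$ tiles of the first kind. By Lemma~\ref{l:strip} there are at most $4\theta+1$ of the second. The case of the vertical sides is symmetric, and \eqref{e:harm} follows.

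\emph{Separating.} Join two pieces if their boundaries share a segment of positive length. This gives a planar graph with $O(L^2)$ vertices. Let $c_B$ be the number of corners of $P$ that lie on the closed rectangle $B$, and give $B$ the vertex weight
\[
\mu(B)=\frac{m(B)}{m(P)}+\frac{c_B}{4c(P)},
\]
omitting the first term if $m(P)=0$. The total of $\mu$ is between $\frac14$ and $2$.

Apply Fact~\ref{f:lt} repeatedly to components with $\mu>\frac1{32}$. After a constant number of applications we have removed a set $\mathcal S$ of $O(L)$ pieces, and every component has $\mu\le\frac1{32}$. Group the components greedily into at most $64$ groups with $\mu\le\frac1{16}$ each. The unions of the groups are the parts $P_i$, and $R$ is the union of $\mathcal S$. Clearly $P_i\ne P$ and $m(P_i)\le m(P)/2$.

Let $z$ be a point that is a corner neither of $P$ nor of a piece in $\mathcal S$. By Fact~\ref{f:corners}(i), the cells of $P\setminus R$ around $z$ form a flat set. They are connected through sides, so they all belong to one part, and $z$ is not a corner of any part. At most $4c(P)/16$ corners of $P$ lie on $P_i$. Hence $c(P_i)\le c(P)/4+4|\mathcal S|$.

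\emph{Repairing the tiling.} Consider a tile $t$, and let $h$ be the number of pieces in $\mathcal S$ that harm it. Deleting from $t$ all the other pieces of $\mathcal S$ leaves an intersection of rectangles, that is, a rectangle or nothing. If $h\ge1$, deleting the harmful pieces as well leaves a region with at most $4+4h\le 8h$ corners. By Fact~\ref{f:corners}(iii), it splits into at most $8h$ rectangles, and these are light.

We have tiled $P\setminus R$. No tile in it meets two parts, so \eqref{e:harm} gives
\[
\sum_i\tau(P_i)\le N+O\bigl(L(\Delta+\theta+1)\bigr).
\]
By \eqref{e:pieceweight} and $c(R)\le4|\mathcal S|$, we also have $g(R)=O(L(\Delta+\theta+1))$. Finally, $L\Delta=O(N/L+L)$.
\end{proof}

\section{A $(1+\eps)$-approximation for \DRTILE}\label{sec:drtile}

We first describe a recursive decomposition of $A$. It depends on optimal tilings, so the algorithm cannot compute it. We then show that it wastes few tiles, and that all its parts belong to a small family that the algorithm can list. The arrangement into phases is that of Chuzhoy and Ene \cite{CE}.

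Let $0<\eps\le1$, let $\ell=\max\{1,\log\log n\}$, and let $\lambda=\lceil C_1\ell^2/\eps\rceil$, where $C_1\ge\max\{4C,K\}$ is a sufficiently large constant. A region is \emph{simple} if it has at most $2C\lambda$ corners. It is \emph{small} if it is simple and $m(P)<\lambda^5$. The whole array is simple.

\textbf{Coarsening a grid.} Let $P$ be $G$-aligned, and let $\theta\ge0$. Keep the borders of $A$ and the lines of $G$ through corners of $P$. Between consecutive kept lines, merge consecutive strips greedily, as long as the merged strip $\Sigma$ satisfies $m(P\cap\Sigma)\le\theta$. Do this on both axes. The region $P$ is aligned with the new grid, and each new strip either is a strip of $G$ or satisfies $m(P\cap\Sigma)\le\theta$.

Two consecutive new strips between the same kept lines together violate this inequality. So if $\theta=m(P)/Z$ for some $Z\ge 1$, the new grid has at most $2Z+c(P)+2$ lines on each axis.

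\textbf{Phases and rounds.} Let $P$ be simple, with $M=m(P)\ge\lambda^5$. Let $J\ge0$ be the largest integer with $K^{2^{J+1}}\le\sqrt M$. Thus $2^J\le\log M$ and $J+1=O(\ell)$. For $0\le j\le J$ put
\[
L_j=\lambda2^{J-j},\qquad s_j=2^{j+1}-1,\qquad Z_j=\lambda^2\,4^J K^{s_j}.
\]
A \emph{phase of level $j$} receives a grid $G$ and a $G$-aligned region $P'$ with at most $2CL_j$ corners. It does the following.
\begin{enumerate}
\item It coarsens $G$ for $P'$ with the threshold $\theta_j=m(P')/Z_j$, and obtains a grid $G_j$.
\item If $j>0$, it runs a phase of level $j-1$ on $(G_j,P')$. It then runs another phase of level $j-1$, again with $G_j$, on each resulting part.
\item It applies Lemma~\ref{l:split}, with $G_j$ and $L=L_j$, to every current part (to $P'$ itself if $j=0$), and returns the new parts.
\end{enumerate}
Remainders are set aside. A \emph{round} on $P$ is a phase of level $J$ that starts from $P$ and the grid of all lattice lines.

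By induction, a phase of level $j$ returns $G_j$-aligned parts with at most $2CL_j$ corners. Indeed, the regions that reach its third instruction are $G_j$-aligned and have at most $4CL_j\le L_j^2$ corners. So Lemma~\ref{l:split} applies, and gives parts with at most $CL_j+CL_j$ corners.

We regard all branches as running in parallel. A phase of level $j$ then consists of $s_j$ \emph{steps}, in each of which all current parts are split once with the same value of $L$.

\begin{lemma}\label{l:round}
A round on $P$ returns simple parts $P_i$ with $m(P_i)\le M^{1-\gamma}$, where $\gamma=1/(8\log K)$. These parts and the remainders $R$ of the round satisfy
\[
\sum_i\tau(P_i)+\sum_R g(R)\le\bigl(1+O(\ell/\lambda)\bigr)\,\tau(P).
\]
\end{lemma}

\begin{proof}
The parts are simple because $L_J=\lambda$. Every step at least halves the weight. By the maximality of $J$, we have $s_J\ge2^J>\gamma\log M$, which gives the bound on $m(P_i)$.

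Consider a split made by a phase of level $j$. Let $\theta_j,\dots,\theta_J$ be the thresholds of this phase and of the phases that enclose it. The initial grid has no wide strips, so every wide strip of $G_j$ arose by merging in one of these phases. Hence $G_j$ is $\theta$-fine for the region being split, with $\theta=\theta_j+\dots+\theta_J$.

Fix a step and a level $i$. A phase of level $i$ with input $P'$ splits at most $K^{s_i}$ regions in this step. Their terms $\theta_i$ add up to at most $m(P')/(\lambda^24^J)$. The phases of level $i$ that run at the same time have disjoint inputs. So the values $\theta$ of all splits in one step add up to at most $(J+1)M/(\lambda^24^J)$.

The round has fewer than $2^{J+1}$ steps and at most $K^{s_J}\le\sqrt M$ splits, and always $L\le\lambda2^J$. Therefore the additive terms $CL(\theta+1)$ of Lemma~\ref{l:split} sum to at most
\[
\frac{2C(J+1)M}{\lambda}+C\lambda\sqrt M\log M=O\Bigl(\frac{\ell M}{\lambda}\Bigr),
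\]
where we used $\lambda^2\le M^{2/5}$.

Exactly $2^{J-j}$ steps use $L=L_j$. So the factors $1+C/L$ of all steps multiply to at most $\exp(C(J+1)/\lambda)=1+O(\ell/\lambda)$. The lemma follows because $M\le\tau(P)$.
\end{proof}

Starting from $A$, run a round on every simple region that is not small, and repeat on the resulting parts. Since $m(A)\le n^2$, all parts are small after $O(\ell)$ generations of rounds. By Lemma~\ref{l:round}, for $C_1$ large enough, the final parts $P$ and all the remainders $R$ satisfy
\begin{equation}\label{e:total}
\sum_P\tau(P)+\sum_Rg(R)\le\bigl(1+O(\ell/\lambda)\bigr)^{O(\ell)}\tau(A)\le(1+\eps)\,\tau(A).
\end{equation}

\begin{lemma}\label{l:family}
In time $n^{O(\lambda^2)}$ one can list a family $\mathcal F$ of regions that contains $A$ and every part that occurs in this decomposition.
\end{lemma}

\begin{proof}
By Fact~\ref{f:corners}(ii), a grid with $k$ lines on each axis has at most $(k^2+1)^c$ aligned regions with at most $c$ corners, and these are easy to list. In particular there are $n^{O(\lambda)}$ simple regions. We put them all in $\mathcal F$, and for each one that is not small we list the parts that a round on it could produce.

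Consider a part produced by a phase of level $j$. Let $P^{(J)},\dots,P^{(j)}$ be the inputs of the enclosing phases and of this phase. The grid $G_i$ is computed from $P^{(i)}$ and the preceding grid alone. It has at most $k_i=2Z_i+2CL_i+2$ lines on each axis, so $\log k_i=O(2^i+J+\log\lambda)$. The next region in the chain, which is $P^{(i-1)}$ or the part itself, is $G_i$-aligned and has at most $4CL_i$ corners.

We try all such chains. For a fixed $P^{(J)}$, the logarithm of their number is at most
\[
\sum_{i=0}^J O(L_i\log k_i)=O\bigl(\lambda2^J(J+\log\lambda)\bigr)=O(\lambda^2\log n).\qedhere
\]
\end{proof}

\textbf{The algorithm.} Process the regions $P\in\mathcal F$ in order of increasing number of cells. For each, store the smallest of the following tilings.
\begin{enumerate}
\item The greedy tiling of Lemma~\ref{l:greedy}.
\item If $P$ is small, an optimal tiling. As $\tau(P)\le4\lambda^5+2C\lambda$, exhaustive search finds it in time $n^{O(\lambda^5)}$.
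\item For each choice of at most $K$ pairwise disjoint proper subregions of $P$ in $\mathcal F$, their stored tilings together with the greedy tiling of the rest of $P$.
\end{enumerate}
Every stored tiling consists of light tiles. Every split of the decomposition is among the choices in the third item. So, by induction from the final parts upwards, the size of the tiling stored for $A$ is at most the left side of \eqref{e:total}. The running time is $|\mathcal F|^{K+1}n^{O(1)}+|\mathcal F|\,n^{O(\lambda^5)}=n^{O(\lambda^5)}$.

\begin{theorem}\label{thm:drtile}
For every $0<\eps\le1$, \DRTILE has a deterministic $(1+\eps)$-approximation algorithm with running time $n^{(\eps^{-1}\log\log n)^{O(1)}}$.
\end{theorem}

\section{A $2$-approximation for \RTILE}\label{sec:rtile}

\begin{lemma}\label{l:reduction}
A $2$-approximation for \RTILE can be computed with $O(n^4)$ calls to any $\frac87$-approximation algorithm for \DRTILE and polynomial additional time.
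\end{lemma}

\begin{proof}
We may assume that $A$ has a positive entry. Let $V$ range over the weights of all tiles that are at least the largest entry of $A$. For each $V$, call the algorithm with $W=2V$. Among the answers with at most $p$ tiles, return one whose heaviest tile is lightest.

One of the values tried is $V=\OPT$. For this value, Lemma~\ref{l:seams} gives $\tau(A)\le(7p+1)/8$. The answer then has at most $\frac87\cdot\frac{7p+1}8=p+\frac17$ tiles, hence at most $p$, and each of them weighs at most $2\,\OPT$.
\end{proof}

Taking $\eps=\frac17$ in Theorem~\ref{thm:drtile}, we obtain the following.

\begin{theorem}\label{thm:rtile}
\RTILE has a deterministic $2$-approximation algorithm with running time $n^{(\log\log n)^{O(1)}}$.
\end{theorem}

\section{Tightness of approximation}\label{sec:hard}

In this section we show that the ratio $2$ cannot be improved.

\begin{theorem}\label{thm:hard}
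For every integer $H\ge2$, it is NP-hard to distinguish instances of \RTILE with $\OPT\le H+1$ from instances with $\OPT\ge2H$, even if all entries belong to $\{0,1,H\}$. Moreover, for every fixed $\delta>0$ it is NP-hard to approximate \RTILE within the factor $2-n^{\delta-1}$.
\end{theorem}

We reduce from \textsc{Planar Monotone Rectilinear 3-SAT}, which is NP-complete \cite{dBK}. An instance is a formula $F$ in which every clause has at most three literals, either all positive or all negative, together with a drawing without crossings. The variables are disjoint intervals on the $x$-axis. A clause is a horizontal segment, above the axis if it is positive and below it otherwise. It is joined to its variables by vertical \emph{legs}.

By doubling legs where necessary, we may assume that each clause has a left, a middle and a right leg, the outer two at the ends of its segment. We may also assume that clauses lie at non-zero integer heights and that legs end in the interiors of the intervals. We pass through an intermediate problem.

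\begin{definition}
A \emph{layout} is a finite set of horizontal and vertical segments, called \emph{tracks}, each with one \emph{mark} in its interior. Parallel tracks are disjoint. Two perpendicular tracks may meet in only two ways: at an endpoint of one of them that is not a mark, or at a point that is the mark of both. A mark shared by two tracks is a \emph{crossing mark}, and the other marks are \emph{ordinary}.

A \emph{ray} of a mark is the closed segment from the mark to an end of one of its tracks. A \emph{solution} selects one ray for each mark so that the selected rays are pairwise disjoint.
\end{definition}

Thus an ordinary mark has two rays and a crossing mark has four.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw[dotted] (-1,0)--(11,0);
\draw[thick] (0,1)--(0,5)--(8,5);
\draw[thick] (4,1)--(4,6)--(8,6)--(8,1);
\foreach \x in {0,4,8}{
  \draw[thick] (\x,1)--(\x+2,1);
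  \draw[thick] (\x+2,-2)--(\x+2,2);
  \fill (\x+1,1) circle (4pt);
  \fill (\x+2,0) circle (4pt);
}
\fill (0,2) circle (4pt);
\fill (8,2) circle (4pt);
\fill (4,5) circle (4pt);
\fill (6,6) circle (4pt);
\node[above] at (6,6.1) {\small relay};
\node[above] at (2,5) {\small clause};
\node[left] at (0,3.5) {\small leg};
\node[below] at (0.2,0.95) {\small connector};
\node[right] at (10,-1) {\small variable};
\end{tikzpicture}
\caption{The tracks and marks of a positive clause and of its three variables.}
\label{fig:layout}
\end{figure}

\begin{lemma}\label{l:layout}
From $F$ one can construct in polynomial time a layout with $O(|F|)$ tracks that has a solution if and only if $F$ is satisfiable.
\end{lemma}

\begin{proof}
We describe the upper half-plane (see Figure~\ref{fig:layout}). The negative clauses are treated in the same way after reflection in the $x$-axis.

A variable whose interval has right end $r$ gets the track from $(r,-\frac12)$ to $(r,\frac12)$, with the mark $(r,0)$. Let its upper legs have abscissas $u_1<\dots<u_k$, and choose heights $0<h_1<\dots<h_k<\frac12$. Shorten the $i$-th leg so that it ends at $(u_i,h_i)$. Join this point to $(r,h_i)$ by a track, the \emph{connector}, with an ordinary mark. Each connector passes below the legs to its right.

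The segment of a clause, at height $y$, and its three legs become tracks. Extend the middle and the right leg up to height $y+\frac12$, and join their upper ends by a track, the \emph{relay}, with an ordinary mark. The outer legs get ordinary marks at height $\frac12$. The crossing of the middle leg with the clause segment is the mark of both. As the drawing has no crossings, the result is a layout.

Suppose that the layout has a solution. Make a variable true if its mark selects the downward ray, and false otherwise. If a variable is false, each of its upper connectors must select the left ray. This ray contains the lower end of the corresponding leg.

Now suppose that all literals of a positive clause are false. Then the downward ray of its crossing mark is unavailable. Both outer legs must select their upward rays, which makes the left and the right ray of the crossing mark unavailable. The upward ray of the right leg also forces the relay to select its left ray, which excludes the upward ray of the crossing mark. This is a contradiction. Negative clauses are symmetric, so $F$ is satisfied.

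Conversely, take a satisfying assignment. True variables select the downward ray and false ones the upward ray. For a true literal in a positive clause, the connector selects the right ray, and the leg, if it is an outer leg, selects the downward ray. For a false literal they select the opposite rays. Every relay selects its left ray. The crossing mark selects the left, downward or right ray, whichever leads to the leg of a true literal. Negative clauses are treated symmetrically. Each point where two tracks meet then lies on at most one selected ray.
\end{proof}

\textbf{The array.} Only the order of the coordinates in a layout matters. So we may assume that all endpoints and marks have coordinates that are multiples of $4$ and lie in $[4,4k-4]$, where $k=O(|F|)$. Each lattice point of $[0,4k]^2$ becomes a \emph{block} of $4H\times4H$ cells. A block is \emph{free} if its point lies on a track, and \emph{solid} otherwise.

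All cells of solid blocks have the value $H$, and we call them \emph{heavy}. Free blocks contain only zeros, except that the block of each mark contains $4H$ ones. They fill
\begin{itemize}
\item one column of the block, for an ordinary mark on a horizontal track;
\item one row, for an ordinary mark on a vertical track;
\item a diagonal, for a crossing mark.
\end{itemize}
Let $p$ be the number of heavy cells. The array has side $n=O(H|F|)$.

Every free block has a coordinate divisible by $4$, so no $2\times2$ square of blocks is entirely free. A block with both coordinates divisible by $4$ is called a \emph{node}. Two blocks are \emph{neighbours} if they share a side. The block directly beyond an end of a track is solid.

\begin{lemma}\label{l:yes}
If the layout has a solution, then $\OPT\le H+1$.
\end{lemma}

\begin{proof}
For each selected ray, cut the union of its blocks into $4H$ tiles of width one that run along the ray. Extend each of them by one cell into the solid block beyond the end of the ray. Each such tile contains one heavy cell and a single one.

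The free blocks that remain have weight $0$. We assign to each of them a solid neighbour. We then cut the free block into $4H$ tiles of width one that run towards this neighbour, and extend each by one cell into it. It suffices to choose the neighbours so that no solid block is used twice.

A remaining free node is not a crossing mark, so it has a solid neighbour, and we take any. A solid neighbour of a free node has no other free neighbour. So these choices conflict neither with each other, nor with the rays, nor with the choices below.

A free block that is not a node has two solid neighbours, one on each side of its track. If the block is next to a node, we take the one on the left as seen from that node. The up to four free blocks around a node thus receive different solid blocks, each diagonal to that node. Otherwise the block is midway between two nodes. Then we take either solid neighbour, and it has no other free neighbour.

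Every heavy cell that is still uncovered becomes a tile by itself. Now each tile contains exactly one heavy cell. So there are $p$ tiles, and each weighs at most $H+1$.
\end{proof}

\begin{lemma}\label{l:no}
If $\OPT<2H$, then the layout has a solution.
\end{lemma}

\begin{proof}
Take a tiling with at most $p$ tiles, each of weight less than $2H$. No tile contains two heavy cells, and there are $p$ heavy cells. Hence every tile contains exactly one heavy cell and at most $H-1$ ones. Call a tile \emph{fat} if it has at least two rows and at least two columns, and \emph{thin} otherwise.

Let $t$ be a fat tile whose heavy cell lies in the solid block $(i,j)$. As $t$ contains no other cell of this block, the heavy cell is a corner cell of both $t$ and the block. Say that $t$ extends from it upwards and to the right. All other blocks that $t$ meets are free. There is no free $2\times2$ square, so these blocks are exactly $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$.

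Suppose one of them is the block of a mark, and hence a node. It is not $(i+1,j)$, because then neither coordinate of $(i,j+1)$ would be divisible by $4$. By symmetry it is not $(i,j+1)$. So it is $(i+1,j+1)$. This block has free neighbours in two perpendicular directions, so its mark is a crossing mark. The heavy cell of $t$ touches it at a vertex.

It follows that no fat tile meets the block of an ordinary mark, and at most four meet the block of a crossing mark. We claim that the block of every mark meets a thin tile that runs along a track of this mark.
\begin{itemize}
\item For a crossing mark, fat tiles contain at most $4(H-1)$ of its $4H$ ones. So some one lies in a thin tile, and both directions are directions of its tracks.
\item For an ordinary mark on a horizontal track, the ones lie in one column, and the blocks above and below are solid. A vertical thin tile that contains one of these ones contains the heavy cell directly above or directly below this column. There are at most two such tiles, and they contain at most $2(H-1)$ ones. So some one lies in a horizontal thin tile. Vertical tracks are symmetric.
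\end{itemize}

Fix such a thin tile for each mark. It contains a heavy cell, so it continues past an end of the track. Select the ray that leads to this end. The tile passes from side to side through every block of this ray other than the block of the mark.

Suppose two selected rays met. They would be perpendicular and would meet at a point that is not a mark. A horizontal and a vertical thin tile would then both pass through the block of this point, and so they would overlap. Hence the selected rays form a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The first statement follows from Lemmas~\ref{l:layout}, \ref{l:yes} and~\ref{l:no}. The gap is $2H/(H+1)=2-2/(H+1)$, and the reduction takes time polynomial in $|F|$ and $H$. For the second statement take $H=|F|^a$ with a fixed integer $a>1/\delta$. Then $n=O(|F|^{a+1})$, so $2/(H+1)<n^{\delta-1}$ for all sufficiently large $F$.
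\end{proof}

\textbf{Remark:} Zero entries are not essential. If every entry $x$ is replaced by $n^2x+1$, the two cases become $\OPT\le n^2(H+2)$ and $\OPT\ge2Hn^2$.

Theorems~\ref{thm:rtile} and~\ref{thm:hard} together give the threshold.

\begin{corollary}
For every constant $\alpha<2$, approximating \RTILE within $\alpha$ is NP-hard. It is not NP-hard for any $\alpha\ge2$, unless every problem in NP can be solved in time $N^{(\log\log N)^{O(1)}}$ on inputs of length $N$.
\end{corollary}

\section{The Multidimensional \RTILE Problem}\label{sec:multi}

Let $d\ge2$ be fixed. Place the array of Section~\ref{sec:hard} in one two-dimensional slice of a $d$-dimensional array, and fill the rest with zeros. A tiling of the large array restricts to a tiling of the slice without increasing the number of tiles or their weights. A tiling of the slice extends along the other axes without changing either. So the optimum is unchanged.

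\begin{theorem}
For all fixed $d\ge2$ and $\eps>0$, it is NP-hard to approximate $d$-dimensional \RTILE within the factor $2-\eps$.
\end{theorem}

Our algorithm uses planarity in Lemmas~\ref{l:seams} and~\ref{l:split}, and we do not know whether the ratio $2$ can be attained for $d\ge3$.

\begin{thebibliography}{99}

\bibitem{AW} A.~Adamaszek and A.~Wiese. Approximation schemes for maximum weight independent set of rectangles. In \emph{FOCS}, 2013.

\bibitem{dBK} M.~de Berg and A.~Khosravi. Optimal binary space partitions for segments in the plane. \emph{Int. J. Comput. Geom. Appl.}, 22(3), 2012.

\bibitem{dBS} M.~de Berg and O.~Schwarzkopf. Cuttings and applications. \emph{Int. J. Comput. Geom. Appl.}, 5(4), 1995.

\bibitem{BDM} P.~Berman, B.~DasGupta and S.~Muthukrishnan. Exact size of binary space partitionings and improved rectangle tiling algorithms. \emph{SIAM J. Discrete Math.}, 15(2), 2002.

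\bibitem{BDMR} P.~Berman, B.~DasGupta, S.~Muthukrishnan and S.~Ramaswami. Efficient approximation algorithms for tiling and packing problems with rectangles. \emph{J. Algorithms}, 41(2), 2001.

\bibitem{CE} J.~Chuzhoy and A.~Ene. On approximating maximum independent set of rectangles. In \emph{FOCS}, 2016. arXiv:1608.00271.

\bibitem{GRR} R.~Gajjala, R.~Raman and S.~Ray. Guillotine cuts for rectangle packings and independent sets. arXiv:2612.06102, 2026.

\bibitem{GMP} P.~Ghosal, S.~M.~Meesum and K.~Paluch. Rectangle tiling binary arrays. In \emph{APPROX/RANDOM}, LIPIcs 317, 28:1--28:17, 2024. arXiv:2007.14142.

\bibitem{GL} G.~G{\l}uch and K.~Lory\'s. 4/3 rectangle tiling lower bound. arXiv:1703.01475, 2017.

\bibitem{HP} S.~Har-Peled. Quasi-polynomial time approximation scheme for sparse subsets of polygons. In \emph{SoCG}, 2014. arXiv:1312.1369.

\bibitem{KMP} S.~Khanna, S.~Muthukrishnan and M.~Paterson. On approximating rectangle tiling and packing. In \emph{SODA}, 1998.

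\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 36(2), 1979.

\bibitem{LP} K.~Lory\'s and K.~Paluch. Rectangle tiling. In \emph{APPROX}, 2000.

\bibitem{P04} K.~Paluch. A 2(1/8)-approximation algorithm for rectangle tiling. In \emph{ICALP}, 2004.

\bibitem{P06} K.~Paluch. A new approximation algorithm for multidimensional rectangle tiling. In \emph{ISAAC}, 2006.

\bibitem{RSST} N.~Robertson, D.~Sanders, P.~Seymour and R.~Thomas. The four-colour theorem. \emph{J. Combin. Theory Ser. B}, 70(1), 1997.

\bibitem{S} J.~P.~Sharp. Tiling multi-dimensional arrays. In \emph{FCT}, 1999.

\end{thebibliography}

\end{document}
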